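# Statistical hyperbolicity of Teichmüller space: all harmonic measures, sharp error terms, and a criterion for arbitrary measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azemar, Gadre and Jeffreys proved that Teichmüller space is statistically hyperbolic for harmonic measures of non-elementary random walks with finite first moment. We remove the moment hypothesis and prove a sharp bound on the error term. Under a finite moment of order $1/2$, the mean distance on the sphere of radius $r$ is $2r-I+o(1)$ for an explicit constant $I$, and the exponent $1/2$ is optimal. We also characterise all families of measures on spheres for which Teichmüller space is statistically hyperbolic. The main geometric tool is a uniform estimate for the distance between two arbitrary Teichmüller rays from a common point.

## 1. Introduction

Let $S$ be an oriented surface of finite type whose Teichmüller space $\mathcal T$ has positive dimension. We identify the case of the torus with that of the once-punctured torus. We normalise the Teichmüller metric as $d=\frac12\log K$. This is half the metric of [AGJ], which does not affect statistical hyperbolicity.

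Fix $x\in\mathcal T$. For $F\in\mathcal{PMF}$, let $x_F(t)$ be the unit-speed ray from $x$ with vertical foliation $F$. The map $F\mapsto x_F(r)$ is a homeomorphism onto the sphere of radius $r>0$. We therefore regard measures on spheres as measures on $\mathcal{PMF}$. For a Borel probability measure $\nu$, put

$$
M_\nu(r)=\iint d\big(x_F(r),x_G(r)\big)\,d\nu(F)\,d\nu(G).
$$

Following [DLM], $\mathcal T$ is *statistically hyperbolic* for a family $(\nu_r)$ if $M_{\nu_r}(r)/r\to2$.

A probability measure $\mu$ on $\mathrm{Mod}(S)$ is *non-elementary* if its support generates a non-elementary subgroup. The associated random walk then converges to $\mathcal{PMF}$ [KM], and the law of its limit is the *harmonic measure*.

### Previous results

Dowdall, Duchin and Masur [DDM] proved statistical hyperbolicity for many Lebesgue-class measures. More generally, they proved it for measures with certain thickness and separation properties. Azemar, Gadre and Jeffreys [AGJ, Theorem 1.1] verified these properties for harmonic measures with finite first Teichmüller moment. Their conclusion is $M_\nu(r)=2r-o(r)$. To my knowledge, these are the strongest results in the literature on this question.

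There are three related lines of work.

* Miyachi [Miy] extended the Gromov product to the Gardiner–Masur boundary and expressed it through intersection numbers. His work contains the pointwise limit in Lemma 4(b) below.
* Ivanov [Iv] and Lenzhen–Masur [LM] determined which pairs of rays diverge. Lyu–Qi [LQ] computed the limiting distance for the pairs that do not.
* Choi [Ch, Proposition 4.10] proved that a finite $p$-th moment gives a finite $2p$-th moment for the Gromov product of the backward and forward orbit paths.

### New results

Write $\|F\|_y=\mathrm{Ext}_y(F)^{1/2}$ and $|g|=d(x,gx)$. Define

$$
i_x(F,G)=\frac{i(F,G)}{\|F\|_x\|G\|_x}\in[0,1],\qquad L(F,G)=-\log i_x(F,G),\qquad I(\nu)=\iint L\,d\nu\,d\nu .
$$

Both $L$ and $I$ take values in $[0,\infty]$.

**Theorem 1 (all harmonic measures).** *Let $\mu$ be any non-elementary probability measure on $\mathrm{Mod}(S)$, with harmonic measure $\nu$. Put*

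$$
\tau(t)=\mu\{g:|g|>t\},\qquad \Phi(r)=\int_0^r\tau(t)^2\,dt .
$$

**(a)** *There is $C$ such that, for all $r\geq0$,*

$$
0\le 2r-M_\nu(r)\le C\big(1+\Phi(r)\big).
$$

*In particular, $\mathcal T$ is statistically hyperbolic for $\nu$, with no moment assumption. If $\mu$ has finite $p$-th moment with $0<p<1/2$, then $M_\nu(r)=2r-o(r^{1-2p})$.*

**(b)** *If $\Phi$ is bounded, in particular if $\sum_g\mu(g)|g|^{1/2}<\infty$, then $I(\nu)<\infty$ and*

$$
M_\nu(r)=2r-I(\nu)+o(1).
$$

**(c)** *If all but finitely many elements of $\operatorname{supp}\mu$ are positive powers of one pseudo-Anosov map, then*

$$
2r-M_\nu(r)\ge\tfrac14\Phi(r)-C .
$$

*Consequently the bound in (a) is sharp, the exponent $1/2$ in (b) cannot be lowered, and no error bound better than $o(r)$ holds for all $\mu$.*

**Theorem 2 (all measures).** *The space $\mathcal T$ is statistically hyperbolic for a family $(\nu_r)$ if and only if*

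$$
(\nu_r\otimes\nu_r)\{i_x(F,G)<e^{-\varepsilon r}\}\longrightarrow0\qquad\text{for every }\varepsilon>0 .
$$

*For a single measure $\nu$, put $\theta=(\nu\otimes\nu)\{i(F,G)=0\}$. Then*

$$
2-2\theta\le\liminf_{r\to\infty}\frac{M_\nu(r)}r\le\limsup_{r\to\infty}\frac{M_\nu(r)}r\le2-\theta .
$$

*Thus $\mathcal T$ is statistically hyperbolic for $\nu$ exactly when two independent $\nu$-random foliations almost surely intersect. Moreover, $2r-M_\nu(r)$ is bounded exactly when $I(\nu)<\infty$.*

Theorem 2 replaces the sufficient conditions of [DDM] by a necessary and sufficient one. It follows from a deterministic estimate for

$$
D_r(F,G)=2r-d\big(x_F(r),x_G(r)\big).
$$

**Theorem 3 (all pairs of rays).** *There is $C$, depending only on $S$ and a positive lower bound for the systole of $x$, such that for all $F,G\in\mathcal{PMF}$ and all $r,s,t\ge0$,*

$$
e^{2d(x_F(s),\,x_G(t))}\le C\big(e^{2s}+e^{2t}+e^{2s+2t}\,i_x(F,G)\big) \tag{1}
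$$

*and*

$$
\tfrac12\min\{2r,L(F,G)\}-C\ \le\ D_r(F,G)\ \le\ \min\{2r,L(F,G)\}. \tag{2}
$$

In particular, there is a gap in the possible rates of divergence. If $i(F,G)>0$, the distance at time $r$ is $2r-O(1)$. If $i(F,G)=0$, it is at most $r+C$. No recurrence or unique ergodicity is assumed. The factor $\frac12$ in (2) is optimal whenever $\dim_{\mathbb C}\mathcal T\ge2$.

The right inequality in (2) is a short consequence of classical facts. Together with [KM], it already removes the moment hypothesis from [AGJ], although I have not seen this recorded. The main work here is in the upper bound (1), which gives the converse and sharpness statements, and in the error term of Theorem 1.

Throughout, $C$ denotes a positive constant that may change from line to line.

## 2. Extremal length

We use the following standard facts [Ke, HM, GM, Min]. Intersection number and extremal length are continuous on $\mathcal{MF}$, weighted simple closed curves are dense, and

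$$
e^{d(y,z)}=\max_{H\neq0}\frac{\|H\|_y}{\|H\|_z},\qquad
\|H\|_y=\max_{H'\ne0}\frac{i(H,H')}{\|H'\|_y},\qquad
\|F\|_{x_F(t)}=e^{-t}\|F\|_x. \tag{3}
$$

The first identity is Kerckhoff's formula. The second is Minsky's inequality with its equality case. Together they give

$$
e^{d(y,z)}=\max_{H,H'\neq0}\frac{i(H,H')}{\|H\|_y\|H'\|_z}. \tag{4}
$$

By density, this is also the supremum over pairs of simple closed curves. When a representative of $F\in\mathcal{PMF}$ is needed, we take $\|F\|_x=1$.

Let $\mathcal{UE}\subset\mathcal{PMF}$ be the set of filling uniquely ergodic foliations. If $F\in\mathcal{UE}$ and $i(F,H)=0$, then $H$ is a multiple of $F$ (see [KM, §1]).

**Lemma 4.** (a) *The function $r\mapsto D_r(F,G)$ is nonnegative and nondecreasing, and $D_r(F,G)\le\min\{2r,L(F,G)\}$.*

(b) *If $F,G\in\mathcal{UE}$, then $D_r(F,G)\to L(F,G)$.*

*Proof.* Nonnegativity and monotonicity follow from the triangle inequality, and $D_r\le2r$ is clear. Taking $H=F$ and $H'=G$ in (4) gives

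$$
e^{d(x_F(r),x_G(r))}\ge e^{2r}i_x(F,G).
$$

This proves (a).

For (b), choose maximisers $H_r,H_r'$ in (4), scaled so that

$$
\|H_r\|_{x_F(r)}=\|H'_r\|_{x_G(r)}=e^{-r}.
$$

Then $i(H_r,H_r')=e^{-D_r}$. By (3), $\|H_r\|_x\le1$ and $i(H_r,F)\le e^{-2r}$. The same bounds hold for $H_r'$ and $G$. So along a subsequence $H_r\to aF$ and $H_r'\to bG$, with $a,b\in[0,1]$. Hence $\lim e^{-D_r}\le i_x(F,G)$. Part (a) gives the reverse inequality. ∎

## 3. The distance between two graftings

Let $X$ be a closed hyperbolic surface with length function $\ell=\ell_X$. Given a simple closed geodesic $\gamma$ and $a>0$, the *grafting* $\mathrm{gr}_{a\gamma}X$ is obtained by cutting $X$ along $\gamma$ and inserting a flat cylinder of height $a$, without twisting. It carries a conformal metric that is flat on the cylinder and hyperbolic elsewhere.

**Proposition 5.** *Suppose $X$ has systole at least $10\eta$, where $0<\eta\le1$. For distinct simple closed geodesics $\gamma,\delta$ and all $a,b>0$,*

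$$
e^{2d(\mathrm{gr}_{a\gamma}X,\ \mathrm{gr}_{b\delta}X)}\le C\big(1+a\ell(\gamma)+b\ell(\delta)+ab\,i(\gamma,\delta)\big),
$$

*where $C$ depends only on $\eta$ and the genus.*

We discretise both graftings and bound the quotient in (4) by the Hilbert–Schmidt norm of a matrix of zeros and ones. We then count the ones.

*Proof.* Put $Z=\mathrm{gr}_{a\gamma}X$ and $W=\mathrm{gr}_{b\delta}X$, with the metrics just described. Collapsing the cylinders gives 1-Lipschitz homotopy equivalences $\pi:Z\to X$ and $\pi':W\to X$ compatible with the markings. We use the same letters for their lifts to the universal covers, which are equivariant under $\Gamma=\pi_1X$. Every nontrivial element of $\Gamma$ moves every point of $\tilde X$ by at least $10\eta$. The same therefore holds in $\tilde Z$ and $\tilde W$.

The spaces $\tilde Z$ and $\tilde W$ are glued from hyperbolic and flat pieces along geodesics. They are thus CAT(0), with curvature at least $-1$ in the sense of Alexandrov. By comparison, the area of a ball of radius $R$ lies between the Euclidean and hyperbolic areas of such a ball.

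**Step 1: nets.** The set $\delta_Z=\pi^{-1}(\delta)\subset Z$ is a simple closed curve of length $\ell(\delta)+a\,i(\gamma,\delta)$. Choose a maximal $\eta$-separated subset of $Z\setminus\delta_Z$, and let $V\subset\tilde Z$ be its preimage. Then $V$ is $\eta$-separated, and every point of $\tilde Z$ is at distance at most $\eta$ from $V$.

An *edge* of $\tilde Z$ is an ordered pair $(v,w)\in V^2$ at distance at most $3\eta$. We allow $v=w$, and we identify an edge with the geodesic segment from $v$ to $w$. The group $\Gamma$ acts freely on edges. Let $\mathcal E$ be a set of orbit representatives. Define the edges of $\tilde W$ and the set $\mathcal E'$ in the same way, using any maximal $\eta$-separated subset of $W$.

By the area bounds, a ball of radius $4\eta$ contains the initial vertices of at most $C$ edges. The same packing argument gives

$$
|\mathcal E|\le C\operatorname{Area}(Z)\le C\big(1+a\ell(\gamma)\big). \tag{5}
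$$

Cutting a path into pieces of length at most $\eta$ shows that

$$
\text{a path of length $T$ in $\tilde Z$ or $\tilde W$ meets at most $C(1+T)$ edges.} \tag{6}
$$

**Step 2: discrete extremal length.** This step is a form of the usual duality for extremal length on networks (cf. [Du]).

Let $\alpha$ be an essential simple closed curve. An *edge loop* for $\alpha$ is an edge path $v_0,\dots,v_n=hv_0$ in $\tilde Z$, where $h\in\Gamma$ represents $\alpha$. Its multiplicity vector $N\in\mathbb R^{\mathcal E}$ records how often each orbit of edges is used. Let $u$ be the point of least Euclidean norm in the closed convex hull of all these vectors. Then $u$ is nonnegative and nonzero, and $\langle u,N\rangle\ge|u|^2$ for every multiplicity vector $N$. We claim that

$$
|u|\le C\|\alpha\|_Z. \tag{7}
$$

For $e\in\mathcal E$, let $B_e\subset Z$ be the closed ball of radius $2\eta$ about the image of the initial vertex of $e$. Put

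$$
\rho=\sum_{e\in\mathcal E}u(e)\mathbf 1_{B_e}.
$$

These balls have bounded area and bounded overlap, so $\int_Z\rho^2\le C|u|^2$.

A rectifiable loop $c$ in the class $\alpha$ has length at least $10\eta$. Cut it into $n$ arcs with lengths in $[\eta/2,\eta]$, and lift it to a path whose endpoints differ by $h\in\Gamma$. For $0\le j<n$, choose $v_j\in V$ within $\eta$ of the start of arc $j$. Put $v_n=hv_0$. This gives an edge loop, with some multiplicity vector $N$. Arc $j$ lies within $2\eta$ of $v_j$, so

$$
\int_c\rho\ \ge\ \frac\eta2\langle u,N\rangle\ \ge\ \frac\eta2|u|^2 .
$$

By the definition of extremal length, $\|\alpha\|_Z^2\ge(\eta/2)^2|u|^4/(C|u|^2)$. This proves (7).

For a simple closed curve $\beta$, the same construction on $W$ gives $u'\in\mathbb R^{\mathcal E'}$ with $|u'|\le C\|\beta\|_W$.

**Step 3: the crossing matrix.** For an edge $e=(v,w)$ of $\tilde Z$, let $\sigma(e)$ be the hyperbolic segment $[\pi(v),\pi(w)]\subset\tilde X$. For an edge $e'$ of $\tilde W$, let $\sigma'(e')=\pi'(e')$. Both constructions are equivariant. Each gives a path of length at most $3\eta$ joining the images of the endpoints of the edge. Define

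$$
\kappa(e,e')=\#\{h\in\Gamma:\sigma(e)\cap h\sigma'(e')\ne\varnothing\}.
$$

If $h_1$ and $h_2$ are both counted, then $h_1^{-1}h_2$ moves some point by at most $6\eta$, so $h_1=h_2$. Thus $\kappa(e,e')\in\{0,1\}$.

Take edge loops $e_1,\dots,e_n$ for $\alpha$ in $\tilde Z$ and $e'_1,\dots,e'_{n'}$ for $\beta$ in $\tilde W$. Let their group elements be $h_\alpha,h_\beta$ and their multiplicity vectors be $N,N'$. We claim that

$$
i(\alpha,\beta)\le\sum_{e\in\mathcal E,\ e'\in\mathcal E'}\kappa(e,e')N(e)N'(e'). \tag{8}
$$

The $\langle h_\alpha\rangle$-translates of the paths $\sigma(e_j)$ form a bi-infinite path $A$ with the same ideal endpoints as the axis of $h_\alpha$. Define $B$ similarly for $\beta$.

The number $i(\alpha,\beta)$ counts the double cosets $\langle h_\alpha\rangle h\langle h_\beta\rangle$ for which the endpoints of $A$ and $hB$ are linked. For each such double coset, $A$ meets $hB$. After changing $h$ within its double coset, $\sigma(e_j)$ meets $h\sigma'(e'_l)$ for some $1\le j\le n$ and $1\le l\le n'$. Different double cosets give different triples $(j,l,h)$, and the right side of (8) counts all such triples. This proves (8).

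By bilinearity and continuity, (8) also holds with $u,u'$ in place of $N,N'$. Since $\kappa^2=\kappa$, the Cauchy–Schwarz inequality and Step 2 give

$$
i(\alpha,\beta)\le\Big(\sum\kappa\Big)^{1/2}|u|\,|u'|\le C\Big(\sum\kappa\Big)^{1/2}\|\alpha\|_Z\|\beta\|_W .
$$

The curves $\alpha,\beta$ were arbitrary, so (4) yields

$$
e^{2d(Z,W)}\le C\sum_{e\in\mathcal E,\ e'\in\mathcal E'}\kappa(e,e'). \tag{9}
$$

**Step 4: counting.** Let $n(e)$ be the number of lifts of $\delta$ that meet $\sigma(e)$. By the choice of $V$, the endpoints of $\sigma(e)$ lie on no lift of $\delta$. So each of these lifts crosses $\sigma(e)$ exactly once and separates its endpoints. Hence $(\pi')^{-1}(\sigma(e))$ is a path in $\tilde W$ of length at most $3\eta+b\,n(e)$.

The sum $\sum_{e'\in\mathcal E'}\kappa(e,e')$ is the number of edges of $\tilde W$ that meet this path. By (6),

$$
\sum_{e'\in\mathcal E'}\kappa(e,e')\le C\big(1+b\,n(e)\big). \tag{10}
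$$

Next, $\sum_{e\in\mathcal E}n(e)$ is the number of $\Gamma$-orbits of pairs $(e,\tilde\delta)$ in which $\tilde\delta$ is a lift of $\delta$ separating the endpoints of $\sigma(e)$. For such a pair the path $\pi(e)$ meets $\tilde\delta$, so $e$ meets $\pi^{-1}(\tilde\delta)$.

Fix a lift $\tilde\delta_0$, and an arc $J\subset\pi^{-1}(\tilde\delta_0)$ that covers $\delta_Z$ once. Every orbit of pairs contains a pair $(e,\tilde\delta_0)$ in which $e$ meets $J$. Using (6) and $\ell(\delta)\ge10\eta$, we get

$$
\sum_{e\in\mathcal E}n(e)\le C\big(\ell(\delta)+a\,i(\gamma,\delta)\big). \tag{11}
$$

Sum (10) over $\mathcal E$, apply (5) and (11), and substitute into (9). ∎

## 4. Proofs of Theorems 3 and 2

We use the following theorem, which we need only for closed surfaces and weighted simple closed curves.

**Theorem (Choi–Dumas–Rafi [CDR, Theorem A]).** *For every $\varepsilon>0$ there is $K=K(S,\varepsilon)$ with the following property. If $x$ is $\varepsilon$-thick and $\lambda$ is a measured lamination with $\ell_x(\lambda)=1$, then*

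$$
d\big(\mathrm{gr}_{e^{2t}\lambda}\,x,\ x_\lambda(t)\big)\le K\qquad\text{for all }t\ge0.
$$

*Proof of Theorem 3.* By equivariance and Mumford compactness, it suffices to obtain constants that are uniform for $x$ in a compact subset of $\mathcal T$. Both sides of (1) are continuous in $(F,G)$. So we may assume that $F$ and $G$ are the classes of distinct simple closed curves $\gamma$ and $\delta$.

Suppose first that $S$ is closed. Apply Proposition 5 with $a=e^{2s}/\ell_x(\gamma)$ and $b=e^{2t}/\ell_x(\delta)$. By the Choi–Dumas–Rafi theorem,

$$
e^{2d(x_F(s),x_G(t))}\le Ce^{4K}\left(1+e^{2s}+e^{2t}+e^{2s+2t}\frac{i(\gamma,\delta)}{\ell_x(\gamma)\ell_x(\delta)}\right).
$$

By compactness, $\|\cdot\|_x\le C\ell_x$ on $\mathcal{MF}$. This gives (1) for closed surfaces.

If $S$ has punctures, fill them in with orbifold points of order 3. The resulting closed orbifold is hyperbolic. It therefore has a cover of some finite degree $k$ by a closed surface $\hat S$ of genus at least 2. The local degree above each puncture is 3, so quadratic differentials with at most simple poles at the punctures pull back to holomorphic differentials on $\hat S$.

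Teichmüller maps thus lift to Teichmüller maps with the same dilatation. So pullback is an isometric embedding $y\mapsto\hat y$ of $\mathcal T(S)$ into $\mathcal T(\hat S)$, and it sends $x_F(s)$ to $\hat x_{\hat F}(s)$. Here $\hat F$ is the weighted multicurve that is the preimage of $F$.

Comparing areas of quadratic differentials gives $\|\hat F\|_{\hat x}^2=k\|F\|_x^2$, and likewise for $G$. Lifting curves in minimal position gives $i(\hat F,\hat G)\le k\,i(F,G)$. Therefore $i_{\hat x}(\hat F,\hat G)\le i_x(F,G)$, and (1) for $\hat S$ implies (1) for $S$.

Finally, (1) with $s=t=r$ gives

$$
e^{-2D_r}\le C\big(2e^{-2r}+e^{-L}\big)\le3Ce^{-\min\{2r,L\}}.
$$

This is the left inequality in (2). The right inequality is Lemma 4(a). ∎

**Optimality of the factor $\frac12$.** If $\dim_{\mathbb C}\mathcal T\ge2$, choose distinct disjoint curves $\gamma,\delta$, and a curve $\beta$ that crosses $\gamma$ and misses $\delta$. The ray $x_\delta(r)$ is obtained by lengthening the Jenkins–Strebel cylinder of $\delta$. So the complement in $x$ of the core of this cylinder embeds conformally in every $x_\delta(r)$, and $\|\beta\|_{x_\delta(r)}$ is bounded. Applying (4) to $\gamma$ and $\beta$ gives $d(x_\gamma(r),x_\delta(r))\ge r-O(1)$. Hence $D_r(\gamma,\delta)=r+O(1)$, while $L(\gamma,\delta)=\infty$.

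*Proof of Theorem 2.* Put $J_\nu(r)=\iint\min\{2r,L\}\,d\nu\,d\nu$. Integrating (2) gives

$$
\tfrac12J_\nu(r)-C\le2r-M_\nu(r)\le J_\nu(r), \tag{12}
$$

where $C$ is independent of $\nu$ and $r$.

Statistical hyperbolicity for $(\nu_r)$ is therefore equivalent to

$$
\iint\min\{2,L/r\}\,d\nu_r\,d\nu_r\to0.
$$

The integrand is bounded, so this holds exactly when $L/r\to0$ in probability. That is the stated condition.

For fixed $\nu$, dominated convergence gives $J_\nu(r)/r\to2\theta$, and monotone convergence gives $J_\nu(r)\uparrow I(\nu)$. The remaining assertions now follow from (12). ∎

## 5. Proof of Theorem 1

Let $g_1,g_2,\dots$ be independent with law $\mu$. Put $w_n=g_1\cdots g_n$ and $T_n=|g_1|+\dots+|g_n|$. We use two known facts.

* **Kaimanovich–Masur** [KM, Theorem 2.2.4], in the form for finite-type surfaces used in [AGJ]. For every non-elementary $\mu$, the sequence $w_nx$ almost surely converges in the Thurston compactification to a point of $\mathcal{UE}$. The law $\nu$ of the limit has no atoms. No moment assumption is needed.
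* **Thurston** [Th, §2]. If $y_k\in\mathcal T$ converges to $F\in\mathcal{PMF}$, then there are positive numbers $c_k\to0$ such that $c_k\ell_{y_k}\to i(F,\cdot)$ uniformly on compact subsets of $\mathcal{MF}$.

The first fact also applies to the reflected measure $\check\mu(g)=\mu(g^{-1})$. Note too that invariance of intersection number and (3) give

$$
L(gF,gG)\le L(F,G)+2|g|. \tag{13}
$$

### 5.1. Small intersection numbers are unlikely

For $y\in\mathcal T$ and $m\geq1$, define

$$
U(y)=\{H\in\mathcal{PMF}:\ell_y(H)\le\ell_x(H)\},
$$

$$
U_m(y)=\{G\in\mathcal{PMF}: i_x(G,H)\le1/m\ \text{ for some }H\in U(y)\}.
$$

Since $i(H,H)=0$, we have $U(y)\subset U_m(y)$.

**Lemma 6.** *There is $m\geq1$ such that, for every $G\in\mathcal{PMF}$,*

$$
\mathbb P\big(G\in U_m(w_mx)\big)\le\tfrac1{16}
\qquad\text{and}\qquad
\mathbb P\big(G\in U_m(w_m^{-1}x)\big)\le\tfrac1{16}.
$$

*Proof.* The element $w_m^{-1}$ has the law of the $\check\mu$-walk at time $m$. So it suffices to prove, for every non-elementary $\mu$, that $\sup_G\mathbb P(G\in U_m(w_mx))\to0$.

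Suppose this fails. Then there are $c>0$, $m_k\to\infty$ and $G_k\to G$ such that each event $\{G_k\in U_{m_k}(w_{m_k}x)\}$ has probability at least $c$. With probability at least $c$, infinitely many of these events occur and $w_nx$ converges to some $F\in\mathcal{UE}$.

Fix such a sample path. Along a subsequence, there are $H_k\in U(w_{m_k}x)$ with $H_k\to H$ and $i_x(G_k,H_k)\to0$. Thus $i(G,H)=0$. Also,

$$
i(F,H)=\lim c_k\ell_{w_{m_k}x}(H_k)\le\lim c_k\ell_x(H_k)=0 .
$$

Since $F\in\mathcal{UE}$, we get $H=F$ and then $G=F$. So $\nu(\{G\})\ge c$, which is a contradiction. ∎

Fix this $m$, and put $\varepsilon_n=2^{1-\lfloor n/m\rfloor}$. The next lemma plays the role of the pivotal-time estimates of Gouëzel [Go] and Choi [Ch].

**Lemma 7.** *For all $n\ge0$ and all $G,H\in\mathcal{PMF}$,*

$$
\mathbb P\big(L(w_nH,G)>\log m+2T_n\big)\le\varepsilon_n .
$$

*Proof.* Put $k=\lfloor n/m\rfloor$. We may assume $k\ge1$. For $1\le j\le k$, set

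$$
s_j=w_{(j-1)m}^{-1}w_{jm},\qquad G_j=w_{(j-1)m}^{-1}G,\qquad H_j=w_{jm}^{-1}w_nH .
$$

Call $j$ *left-bad* if $G_j\in U_m(s_jx)$, and *right-bad* if $H_j\in U(s_j^{-1}x)$.

The foliation $G_j$ depends only on the steps before block $j$. Conditionally on those steps, $j$ is left-bad with probability at most $1/16$, by Lemma 6. So any prescribed $l$ indices are all left-bad with probability at most $16^{-l}$. Therefore

$$
\mathbb P(\text{at least $k/2$ indices are left-bad})\le2^k16^{-k/2}=2^{-k}.
$$

The foliation $H_j$ depends only on the steps after block $j$. Revealing the steps in reverse order gives the same bound for right-bad indices.

With probability at least $1-\varepsilon_n$, some index $j$ is therefore neither left-bad nor right-bad. For this $j$, and any representative of $H_j$,

$$
\ell_{s_jx}(s_jH_j)=\ell_x(H_j)<\ell_{s_j^{-1}x}(H_j)=\ell_x(s_jH_j).
$$

Thus $s_jH_j\in U(s_jx)$. As $j$ is not left-bad, $L(s_jH_j,G_j)<\log m$. Now apply (13) with $g=w_{(j-1)m}$, which satisfies $|g|\le T_n$. ∎

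### 5.2. Proof of (a) and (b)

We take a minimum over two independent walks in order to square the tail. This idea comes from Choi's deviation inequality [Ch].

Let $(g_j')$ be an independent copy of $(g_j)$, with corresponding sums $T_n'$. Let $F$ and $G$ be the limits of the two walks, and write $L=L(F,G)$. For $j\ge1$, define

$$
A_j=\{L>\log m+2T_{j-1}\},\qquad A'_j=\{L>\log m+2T'_{j-1}\}.
$$

We have $F=w_{j-1}H$, where $H$ is the limit of the walk with steps $g_j,g_{j+1},\dots$. These steps and the whole second walk are independent of $g_1,\dots,g_{j-1}$. So Lemma 7 gives

$$
\mathbb P\big(A_j\ \big|\ (g_k)_{k\ge j},\ (g_k')_{k\ge1}\big)\le\varepsilon_{j-1}. \tag{14}
$$

The symmetric bound holds for $A_j'$.

The events $A_j$ decrease, and almost surely one of them fails. Considering the first that fails, we obtain

$$
L\le\log m+2\sum_{j\geq1}|g_j|\mathbf 1_{A_j}.
$$

The same inequality holds for the second walk. For $c\ge0$, the function $t\mapsto\min\{c,t\}$ is subadditive on $[0,\infty)$. Using this in each variable gives

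$$
\min\{2r,L\}\le\log m+2\sum_{j,l\ge1}\min\{r,|g_j|,|g'_l|\}\,\mathbf 1_{A_j\cap A'_l}.
$$

By independence,

$$
\mathbb E\min\{r,|g_j|,|g'_l|\}=\int_0^r\tau(t)^2dt=\Phi(r).
$$

Use (14) for the terms with $j\ge l$, and its symmetric version for the others. This gives

$$
J_\nu(r)\le\log m+2\Phi(r)\sum_{j,l\ge1}\varepsilon_{\max\{j,l\}-1}\le C\big(1+\Phi(r)\big). \tag{15}
$$

Together with (12), this proves the inequality in (a). Since $\tau(t)\to0$, we always have $\Phi(r)=o(r)$. A finite $p$-th moment gives $\tau(t)=o(t^{-p})$, and hence $\Phi(r)=o(r^{1-2p})$ when $p<1/2$. This completes (a).

If $\Phi$ is bounded, then (15) and monotone convergence give $I(\nu)<\infty$. Since $\nu(\mathcal{UE})=1$, Lemma 4 and monotone convergence give

$$
2r-M_\nu(r)=\iint D_r\,d\nu\,d\nu\ \uparrow\ I(\nu).
$$

Finally, a finite moment of order $1/2$ gives $\tau(t)\le Ct^{-1/2}$, so

$$
\int_0^\infty\tau(t)^2dt\le C\int_0^\infty t^{-1/2}\tau(t)\,dt=2C\,\mathbb E|g_1|^{1/2}<\infty .
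$$

This proves (b). ∎

### 5.3. Proof of (c)

Suppose $\operatorname{supp}\mu\subset B\cup\{f^k:k\ge1\}$, where $B$ is finite and $f$ is pseudo-Anosov with stretch factor $\lambda>1$. The map $f$ translates its axis by $\log\lambda$, so

$$
|f^k|=|k|\log\lambda+O(1)\qquad(k\in\mathbb Z).
$$

Choose $F^-\in\mathcal{MF}$ with $f^{-1}F^-=\lambda F^-$ and $\|F^-\|_x=1$. The measure $\nu$ is non-atomic and carried by $\mathcal{UE}$, so $i(H,F^-)>0$ for $\nu$-almost every $H$. Choose $c>0$ such that

$$
\Omega=\{H:i_x(H,F^-)\ge c\}
$$

has $\nu$-measure at least $1/2$.

Let $H,H'\in\Omega$ have norm 1, and let $k,l\ge1$. By (3),

$$
\|f^kH\|_x\ge i(f^kH,F^-)\ge c\lambda^k,\qquad \|f^lH'\|_x\ge c\lambda^l,
$$

and

$$
i(f^kH,f^lH')=i(H,f^{l-k}H')\le e^{|f^{l-k}|}\le C\lambda^{|k-l|}.
$$

It follows that

$$
L(gH,g'H')\ge2\min\{|g|,|g'|\}-C \tag{16}
$$

for $g=f^k$ and $g'=f^l$. Since $L\ge0$ and $B$ is finite, we can enlarge $C$ so that (16) holds for all $g,g'\in\operatorname{supp}\mu$.

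Now let $g,g',H,H'$ be independent, with laws $\mu,\mu,\nu,\nu$. By stationarity, $(gH,g'H')$ has law $\nu\otimes\nu$. Restricting to the event $H,H'\in\Omega$ and using (16) gives

$$
J_\nu(r)\ge\tfrac12\Phi(r)-C.
$$

By (12), $2r-M_\nu(r)\ge\frac14\Phi(r)-C$, as claimed.

For the consequences, put positive mass on one pseudo-Anosov map independent of $f$, and distribute the remaining mass over the positive powers of $f$. Such a measure is non-elementary. If $\mu(f^k)\asymp k^{-1-p}$, then $\tau(t)\asymp t^{-p}$. For large $r$, our upper and lower bounds give

$$
2r-M_\nu(r)\asymp
\begin{cases}
r^{1-2p},&0<p<1/2,\\
\log r,&p=1/2.
\end{cases}
$$

When $p=1/2$, every moment of order less than $1/2$ is finite, but $2r-M_\nu(r)$ is unbounded. So the exponent in (b) is optimal.

Finally, $\Phi(r)\ge r\tau(r)^2$, and $\tau$ can be made to tend to zero arbitrarily slowly. Hence, for every function $\psi\ge1$ with $\psi(r)=o(r)$, there is a non-elementary $\mu$ such that $(2r-M_\nu(r))/\psi(r)\to\infty$. ∎
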